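\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[A Koszul argument for the free loop fibration]{A Koszul argument for the free loop fibration of a space with polynomial cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Saneblidze's algebra isomorphism
$H^*(\Lambda Y;\Bbbk)\approx S(U)\otimes\Lambda(s^{-1}U)$ for a space with polynomial
cohomology $S(U)$ and $Sq_1=0,$ over an arbitrary commutative ring $\Bbbk.$ The path
fibration is compared with a tensor product of mapping cones, whose cohomology is read
off from one long exact sequence for each polynomial generator. Neither a
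multiplicative cochain model nor a spectral sequence is needed.
\end{abstract}
\maketitle

\section{Introduction}

The closed paths in a space $Y$ form the total space of the free loop fibration
$\Omega Y\rightarrow\Lambda Y\overset{\xi}{\rightarrow}Y.$ When $Y$ has polynomial
cohomology with coefficients in a field, the algebra $H^*(\Lambda Y)$ is classical; see
\cite[Proposition 3]{KK}, \cite[Theorem 1.3]{KMN} and the summary in
\cite[\S3]{Kameko}. One extends the suspensions of the generators over $\Lambda Y,$
shows that their square-free products form a basis over $H^*(Y),$ and finds their
squares from a Steenrod operation. The basis is the substantial step. It is usually
obtained from a comparison of Serre spectral sequences in the manner of Borel and Zeeman
\cite{Borel}, \cite{Zeeman}, or from the convergence and multiplicative structure of the
Eilenberg--Moore spectral sequence (compare \cite{Smith}, \cite[\S1]{San2}). Saneblidze
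\cite{San} treated an arbitrary coefficient ring by another route. He used a diagonal on
the freehedra to put a product on the Hochschild complex of $C^*(Y),$ and computed this
product by means of a resolution carrying homotopy $G$-algebra operations.

We keep the classical outline and give an elementary argument for the basis, valid over
any ring. The cocycles representing the generators do not commute, so they do not define
a Koszul complex over $C^*(Y).$ But over each singular simplex of $Y$ we can form the
cone of each cocycle separately and tensor these cones over the ground ring, and this
requires no commutativity. The cup product maps the result to the cochains of the path
fibration. Since the generators form a regular sequence, this map is a cohomology
isomorphism over $Y.$ A look at the lowest cohomology group of its cone then shows that
it is one on the fibre.

Fix a commutative ring $\Bbbk$ with identity. For a cocycle $z\in C^n(Y;\Bbbk),$ with $n$
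even or $2=0$ in $\Bbbk,$ put $Sq_1[z]=[z\smile_1z].$ This covers every class of a
polynomial cohomology algebra, because a generator $x$ of odd degree satisfies $2x^2=0$
and so forces $2=0.$ Our object is the following result, Theorem 1 of \cite{San}.

\begin{theorem}\label{main}
Let $Y$ be simply connected, and let $H=H^*(Y;\Bbbk)=S(U)$ be a polynomial algebra with
finitely many generators in each degree. If $Sq_1=0$ on $H,$ then as graded algebras
\[
H^*(\Lambda Y;\Bbbk)\approx S(U)\otimes\Lambda(s^{-1}U)\approx
H^*(Y;\Bbbk)\otimes H^*(\Omega Y;\Bbbk).
\]
\end{theorem}

Here $\Lambda(s^{-1}U)$ is the exterior algebra on the generators lowered in degree by
one; its generators have square zero in every characteristic. Simple connectivity and
finite type are left implicit in the statement in \cite{San}, and the examples at the end
show that the theorem is false without either of them. The total number of generators may
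be infinite, and no finiteness is asked of $\Bbbk$ or of the homology of $Y.$ The
bitwisted Cartesian model of \cite{San} is neither used nor reproved here.

The individual tools are old. The classes $y_i$ below are the free loop suspensions of
\cite{KK}, and their squares are found by the cochain identity that makes Steenrod's
squares commute with the coboundary \cite{Steenrod}. Complexes indexed by simplices, and
their homotopy limits, are as in \cite{Halperin}, \cite[Ch.~XI]{BK}. Tensoring cones to
divide by a regular sequence is familiar from stable homotopy theory \cite[Ch.~V]{EKMM},
and a lowest degree argument like Lemma \ref{lowest} also underlies Eilenberg--Moore
convergence (compare \cite{Dwyer}). The simplification lies in combining them as in
Section \ref{koszul}.

\section{Preliminaries and conventions}

Cochains are unnormalized and have coefficients in $\Bbbk,$ and tensor products are
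taken over $\Bbbk.$ The space $Y$ is simply connected, with base point $*.$

\subsection{Systems of complexes}
The singular simplices $\sigma:\Delta[n]\rightarrow\operatorname{Sing}Y$ form a category,
a morphism $\tau\rightarrow\sigma$ being a map $\alpha:\Delta[m]\rightarrow\Delta[n]$
with $\tau=\sigma\alpha.$

\begin{definition}
A \emph{system} $M$ is a contravariant functor from this category to cochain complexes
of $\Bbbk$-modules, zero below some fixed degree, that takes every morphism to a
quasi-isomorphism.
\end{definition}

Thus $\sigma\mapsto H^q(M(\sigma))$ is a local coefficient system on $Y.$ Since $Y$ is
simply connected, it is constant with value $H^q(M(*)).$

A complex bounded below, such as $\Bbbk,$ gives a constant system. A fibration
$\pi:E\rightarrow Y$ gives the system of dg algebras
\[
A_E(\sigma)=C^*(E_\sigma),\qquad
E_\sigma=\Delta[n]\times_{\operatorname{Sing}Y}\operatorname{Sing}E.
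\]
It is a system because the pullback of a weak equivalence along a Kan fibration is a weak
equivalence \cite[Ch.~II]{GJ}. Its value at $*$ is the cochain algebra of the fibre. A
cochain on $E$ restricts to a compatible family of elements of the $A_E(\sigma),$ denoted
by the same letter. We write $C=A_Y,$ so that $C(\sigma)=C^*(\Delta[n]).$ The unit
$\Bbbk\rightarrow C(\sigma)$ is a chain homotopy equivalence, and hence
$M\rightarrow M\otimes C$ is a quasi-isomorphism for every system $M.$

\subsection{Cohomology with coefficients in a system}
Let $TM$ be the total complex of
\[
T^{p,q}M=\prod_{\sigma_0\rightarrow\cdots\rightarrow\sigma_p}M^q(\sigma_0),\qquad p\geq0,
\]
with differential $\delta+(-1)^pd,$ where
\[
(\delta a)(\sigma_0,\dots,\sigma_{p+1})=a(\sigma_1,\dots,\sigma_{p+1})|_{\sigma_0}
+\sum_{j=1}^{p+1}(-1)^ja(\sigma_0,\dots,\widehat{\sigma_j},\dots,\sigma_{p+1}).
\]
Put $H^*(Y;M)=H^*(TM).$ The functor $T$ is exact, and the kernel of $\delta$ on
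$T^{0,*}M$ consists of the compatible families. For $a,b$ of bidegrees $(p,q),(p',q'),$
the usual formula
\[
(ab)(\sigma_0,\dots,\sigma_{p+p'})=(-1)^{qp'}a(\sigma_0,\dots,\sigma_p)\cdot
b(\sigma_p,\dots,\sigma_{p+p'})|_{\sigma_0}
\]
makes $T\Bbbk$ and $TA_E$ dg algebras, and makes $TM$ a right dg $T\Bbbk$-module,
naturally in $M.$ We shall use the fact that a first quadrant double complex with exact
rows, or with exact columns, is acyclic.

\begin{lemma}\label{total}
The dg algebra map $C^*(E)\rightarrow TA_E$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
A $q$-simplex of $E_\sigma$ is a singular $q$-simplex $e$ of $E$ together with a morphism
$\pi e\rightarrow\sigma.$ So the row $T^{*,q}A_E$ is the product, over all $e,$ of the
complexes of functions on chains
$\pi e\rightarrow\sigma_0\rightarrow\cdots\rightarrow\sigma_p.$ Each factor is the
cochain complex of the nerve of a category with an initial object, and has cohomology
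$\Bbbk$ in degree zero only. Hence the row, augmented by $\prod_e\Bbbk=C^q(E),$ is exact.
\end{proof}

\begin{lemma}\label{lowest}
For a system $M$ and an integer $m,$ we have $H^q(M(*))=0$ for all $q<m$ if and only if
$H^q(Y;M)=0$ for all $q<m.$
\end{lemma}
\begin{proof}
Suppose that $H^q(M(*))=0$ for $q<m.$ The elements of degree less than $m$ and the
coboundaries of degree $m$ form an acyclic subsystem $M'\subset M.$ The columns of $TM'$
are exact, so we may replace $M$ by $M/M'$ and assume that $M$ is zero below degree $m.$
Then $TM$ is zero below degree $m,$ and its $m$-cocycles are the compatible families of
elements of $H^m(M(\sigma)).$ Therefore
\[
H^q(Y;M)=0\ \text{ for }q<m,\qquad H^m(Y;M)\approx H^m(M(*)).
\]
For the converse, apply the last isomorphism in the lowest degree, if there is one, in
which $M(*)$ has nonzero cohomology.
\end{proof}

By passing to the mapping cone we see that a map of systems which is a quasi-isomorphism
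at $*$ induces an isomorphism on $H^*(Y;-).$ In particular, the dg algebra maps
$T\Bbbk\rightarrow TC\leftarrow C^*(Y)$ identify $H^*(T\Bbbk)$ with $H=H^*(Y).$ So every
$H^*(Y;M)$ is an $H$-module, a short exact sequence of systems gives a long exact
sequence of $H$-modules, and $H^*(Y;A_E)=H^*(E)$ with its usual module structure.

\section{The exterior generators}

From now on $H=\Bbbk[x_1,x_2,\dots],$ where the degrees $n_i=|x_i|$ satisfy
$2\leq n_1\leq n_2\leq\cdots$ and take each value finitely often. Represent $x_i$ by a
cocycle $z_i$ that vanishes on the base point.

Let $p_0,p_1:Y^I\rightarrow Y$ be the end point maps, and regard $Y\subset Y^I$ as the
constant paths. Since $H^*(Y^I,Y)=0,$ there is a cochain $w_i$ on $Y^I$ with
\begin{equation}\label{w}
dw_i=p_1^*z_i-p_0^*z_i,\qquad w_i|_Y=0.
\end{equation}
On $\Lambda Y\subset Y^I$ it is a cocycle; let $y_i\in H^{n_i-1}(\Lambda Y)$ be its
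class. On the based path space $PY=p_0^{-1}(*)$ it satisfies $dw_i=p_1^*z_i.$ The
fibrations $\xi:\Lambda Y\rightarrow Y$ and $p_1:PY\rightarrow Y$ have the same fibre
$\Omega Y=\Lambda Y\cap PY.$ For a finite set $J$ of indices, $w_J$ and $y_J$ denote the
products of the $w_j$ and of the $y_j,$ $j\in J,$ in increasing order.

\begin{lemma}\label{square}
If $Sq_1x_i=0,$ then $y_i^2=0.$
\end{lemma}
\begin{proof}
For cochains $a,b$ of degrees $p,q,$ Steenrod's coboundary formula
\cite[Theorem 5.1]{Steenrod} is
\begin{multline*}
d(a\smile_kb)=da\smile_kb+(-1)^pa\smile_kdb\\
+(-1)^{p+q-k}a\smile_{k-1}b+(-1)^{pq+p+q}\,b\smile_{k-1}a,
\end{multline*}
with $\smile_0$ the cup product. Drop the index $i,$ and put $z'=p_0^*z,$ $z''=p_1^*z$
and $\zeta=z''-z'=dw.$ Either $n$ is even or signs do not matter, so the formula gives
\[
d(w^2+w\smile_1\zeta)=\zeta\smile_1\zeta,\qquad
d(z'\smile_2z'')=z'\smile_1z''+z''\smile_1z'.
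\]
Choose $\gamma$ with $d\gamma=z\smile_1z.$ Then
\[
c=w^2+w\smile_1\zeta+z'\smile_2z''-p_0^*\gamma-p_1^*\gamma
\]
is a cocycle on $Y^I.$ On the constant paths it equals $\beta=z\smile_2z-2\gamma,$ and
hence $[c]=p_0^*[\beta].$ On $\Lambda Y$ we have $\zeta=0,$ so there $c$ equals
$w^2+\xi^*\beta.$ Thus $y^2+\xi^*[\beta]=\xi^*[\beta].$
\end{proof}

\section{The Koszul system of the path fibration}\label{koszul}

Adjoin to $C$ one element $e_i$ of degree $n_i-1$ to form the cone of $z_i,$ and take
tensor products simplex by simplex:
\[
L_i=C\oplus\Bbbk e_i,\quad de_i=z_i;\qquad\quad
K_0=\Bbbk,\quad K_r=L_1\otimes\cdots\otimes L_r.
\]
The restriction maps fix $e_i.$ The exact sequence
\begin{equation}\label{gysin}
0\longrightarrow K_{r-1}\otimes C\longrightarrow K_r\longrightarrow
K_{r-1}\otimes\Bbbk e_r\longrightarrow0
\end{equation}
and the five lemma show inductively that $K_r$ is a system. The compatible family
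$1\otimes\cdots\otimes1$ defines a class $1\in H^0(Y;K_r).$

\begin{lemma}\label{regular}
The $H$-module $H^*(Y;K_r)$ is isomorphic to $H/(x_1,\dots,x_r),$ with generator $1.$
\end{lemma}
\begin{proof}
This is clear for $r=0.$ The left term of \eqref{gysin} is quasi-isomorphic to $K_{r-1},$
and the right term is a shift of $K_{r-1}.$ By induction both have cohomology
$H/(x_1,\dots,x_{r-1}),$ generated by $[1\otimes1]$ and $[1\otimes e_r]$ respectively.
The connecting map sends $[1\otimes e_r]$ to $[1\otimes z_r],$ which is
$[1\otimes1]\,x_r$ because $[z_r]=1\cdot x_r$ in $H^*(Y;C).$ So the connecting map is
multiplication by $x_r$ on $\Bbbk[x_r,x_{r+1},\dots].$ It is injective, and its cokernel
is therefore $H^*(Y;K_r).$
\end{proof}

\begin{proposition}\label{fibre}
The restrictions of the classes $y_J$ form a $\Bbbk$-basis of $H^*(\Omega Y).$
\end{proposition}
\begin{proof}
Define $g_i:L_i\rightarrow A_{PY}$ to be $p_1^*$ on $C$ and to send $e_i$ to $w_i.$ It is
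a chain map, since $dw_i=p_1^*z_i$ on $PY.$ As the cup product is a chain map, so is
\[
f:K_r\longrightarrow A_{PY},\qquad
f(a_1\otimes\cdots\otimes a_r)=g_1(a_1)\cdots g_r(a_r).
\]
Put $N=n_{r+1},$ or $N=\infty$ if there are just $r$ generators. By Lemma \ref{total} we
have $H^*(Y;A_{PY})=H^*(PY)=\Bbbk,$ and $f$ sends $1$ to $1.$ By Lemma \ref{regular} the
map induced on $H^*(Y;-)$ is therefore onto, and its kernel lies in degrees at least $N.$
So the mapping cone $M$ of $f$ has $H^q(Y;M)=0$ for $q<N-1.$ Lemma \ref{lowest} now gives
$H^q(M(*))=0$ for $q<N-1,$ whence
\[
f_*:H^q(K_r(*))\overset{\approx}{\longrightarrow}H^q(\Omega Y),\qquad q<N-1.
\]

At the base point $z_i$ vanishes, so $L_i(*)$ is chain homotopy equivalent to its
subcomplex $\Bbbk\oplus\Bbbk e_i,$ which has zero differential. Thus $H^*(K_r(*))$ has a
basis $e_J,$ $J\subset\{1,\dots,r\},$ where $e_J$ has the factor $e_j$ in the places
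$j\in J$ and $1$ elsewhere. The map $f_*$ sends $e_J$ to the restriction of $y_J.$ All
the other $y_J$ have degree at least $N-1.$ This proves the proposition in degrees less
than $N-1,$ and $N$ exceeds any given bound for a suitable $r.$
\end{proof}

\section{Proof of Theorem 1}

It remains to pass from the fibre to $\Lambda Y,$ which is the Leray--Hirsch argument.
Let $V$ be the free graded $\Bbbk$-module on symbols $v_J$ of degree $|y_J|,$ viewed as a
constant system with zero differential. Sending $v_J$ to the cocycle $w_J$ gives a map of
systems $V\rightarrow A_{\Lambda Y},$ which is a quasi-isomorphism at $*$ by Proposition
\ref{fibre}. Since $V$ has finite rank in each degree, $TV\approx V\otimes T\Bbbk.$ Hence
we get an isomorphism of $H$-modules
\[
V\otimes H\approx H^*(Y;V)\overset{\approx}{\longrightarrow}H^*(Y;A_{\Lambda Y})
=H^*(\Lambda Y),\qquad v_J\otimes1\longmapsto y_J.
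\]
So the $y_J$ form an $H$-basis of $H^*(\Lambda Y).$

The $y_i$ have square zero by Lemma \ref{square}. They anticommute, since either they all
have odd degree or $2=0$ in $\Bbbk.$ Consequently $x_i\mapsto\xi^*x_i,$
$s^{-1}x_i\mapsto y_i$ defines an algebra map
\[
S(U)\otimes\Lambda(s^{-1}U)\longrightarrow H^*(\Lambda Y).
\]
It takes an $H$-basis to an $H$-basis, so it is an isomorphism. Restriction to the fibre
gives an algebra map $\Lambda(s^{-1}U)\rightarrow H^*(\Omega Y),$ which is an isomorphism
by Proposition \ref{fibre}. Tensoring this with $H$ yields the second isomorphism of the
theorem. \qed

\begin{example}
Simple connectivity cannot be omitted. If $G$ is a nontrivial acyclic group and $Y=BG,$
then $H=\Bbbk$ and $U=0,$ while $\Lambda Y$ has one path component for each conjugacy
class of $G.$
\end{example}

\begin{example}
Finite type cannot be omitted either. Take $\Bbbk=\mathbb{Z}/2\mathbb{Z}$ and
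$Y=\bigcup_r(\mathbb{C}P^\infty)^r.$ Then $H$ is the graded inverse limit of the rings
$\Bbbk[x_1,\dots,x_r].$ Over a perfect field such a limit is a polynomial algebra $S(U)$
on homogeneous generators \cite[Theorems 1.1 and 1.2]{ESS}. It is evenly graded, so
$Sq_1=0.$ Up to weak equivalence $\Lambda Y=Y\times\Omega Y$ and
$\Omega Y=\bigcup_r(S^1)^r.$ Let $t_j$ be the degree one class of the $j$th circle. The
class $\sum_{j\geq1}t_{2j-1}t_{2j}\in H^2(\Lambda Y)$ has square zero. It is not a finite
sum of products of degree one classes, because it defines an alternating form of infinite
rank on $H_1(\Omega Y).$ In $S(U)\otimes\Lambda(s^{-1}U),$ however, every degree two
element of square zero is such a sum, as one sees by projecting to $S(U).$ The two graded
algebras are therefore not isomorphic.
\end{example}

\end{document}
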